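\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Characterizing binary matroids with no $E_4$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Wu determined the 3-connected binary matroids with no $P_9$-minor. We solve the same problem for $E_4$, a self-dual 10-element matroid that has $P_9$, $P_9^*$, the prism and $M(K_5\del e)$ as minors. A 3-connected binary matroid has no $E_4$-minor if and only if it is obtained from a regular matroid by attaching binary spikes along triangles, or it or its dual is a restriction of $PG(3,2)$ or of a 17-element matroid $R_{17}$, or it is a 12-element matroid $M_{12}$. No larger 3-connected excluded minor gives this structure, even if finitely many further exceptions are allowed. As an application we list all 3-connected binary matroids with no prism minor. The proofs use no computer.
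\end{abstract}

\section{Introduction}

Tutte's theorems on binary and regular matroids start from a class and find its excluded minors. The reverse problem starts from a 3-connected matroid $N$ and asks for all binary matroids that are \emph{$N$-free}, that is, have no minor isomorphic to $N$. It is enough to find the 3-connected ones, and this has been done only for a few small $N$.

Seymour \cite{seymour} treated $F_7$ and $F_7^*$, and Oxley \cite{oxley87} treated the 4-wheel. Among the 9-element matroids, the internally 4-connected $N$-free matroids are known for $M(K_{3,3})$ \cite{mrw} and for the prism $M^*(K_5\del e)$ \cite{kl,mr}. For $P_9$ there are two complete results. Here $Z_r$ is the binary spike of rank $r$ with tip $t$, and $y$ is an element other than $t$.

\begin{theorem}[Oxley \cite{oxley87}]\label{ox}
The 3-connected non-regular binary matroids with no $P_9$- or $P_9^*$-minor are $F_7$, $F_7^*$, and the spikes $Z_r$, $Z_r\del t$, $Z_r\del y$ and $Z_r^*\cong Z_{r+1}\del t,y$ for $r\ge4$.
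\end{theorem}

\begin{theorem}[Ding and Wu \cite{dw}]\label{dw}
The 3-connected non-regular binary $P_9$-free matroids are the spikes, the starfishes, and sixteen internally 4-connected minors of $Y_{16}=AG(4,2)^*$.
\end{theorem}

A starfish is obtained by 3-summing copies of $F_7$ onto $M^*(G)$, where $G$ is $K_{3,n}$ with up to three edges added in its class of size three. In this paper we replace $P_9$ by a matroid $E_4$ that properly contains both $P_9$ and $P_9^*$. Spikes and starfishes then become special cases of one construction.

We regard a simple binary matroid as a set of \emph{points}, that is, non-zero vectors over $GF(2)$, and write $\spn X$ for the span of $X$. Let $T=\{t,u,v\}$ be a line, so that $t+u+v=0$. A \emph{triad on $T$} consists of three points of a coset $w+\spn T$, where $w$ is a new vector, independent of everything constructed so far. To obtain $E_4$, take the three lines $T_1,T_2,T_3$ through a point $t$ of the Fano plane. Keep both points of $T_3-t$ and one point of each of $T_1-t$ and $T_2-t$, and add a triad on $T_1$ and a triad on $T_2$. The choices do not affect the isomorphism type.

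Now let $k\ge2$, let $x_1,\dots,x_{k-1}$ be new independent vectors, and let $x_k=u+x_1+\dots+x_{k-1}$. The union $A$ of the \emph{legs} $\{x_i,x_i+t\}$, $1\le i\le k$, is an \emph{arm} with \emph{base} $T$ and \emph{tip} $t$. Thus $T\cup A\cong Z_{k+1}$, which is $F_7$ when $k=2$. A \emph{brittle star} is obtained from a regular matroid, its \emph{body}, by attaching any number of arms to triangles of the body and then deleting any set of elements of the body. There may be no arms, and the bases may overlap or coincide. We always assume, as we may, that each deleted element lies in a base.

Two further matroids occur. The matroid $R_{17}$ is $AG(4,2)$ together with one point of its hyperplane at infinity. For $M_{12}$, take a line $T=\{t_1,t_2,t_3\}$, put $t_4=t_3$, take new independent vectors $w_1,\dots,w_4$ with sum $w_0$, and set
\[
M_{12}=(w_0+\spn T)\cup\{w_i,\ w_i+t_i: 1\le i\le4\}.
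\]
The following is our main result.

\begin{theorem}\label{main}
A 3-connected binary matroid $M$ is $E_4$-free if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $M$ is a brittle star;
\item[(ii)] $M$ or $M^*$ is isomorphic to a restriction of $PG(3,2)$ or $R_{17}$;
\item[(iii)] $M\cong M_{12}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A binary matroid is $E_4$-free if and only if it can be built by direct sums and 2-sums from the 3-connected matroids in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Every matroid is built in this way from 3-connected minors of itself. A 3-connected minor of a direct sum or 2-sum is isomorphic to a minor of one of the parts \cite[Section 8.3]{oxley}.
\end{proof}

We also find the excluded minors for brittle stars, and show that $E_4$ cannot be replaced by a larger matroid. The 10-element matroids $N_{10}$ and $S_{10}$ are described in Section 2.

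\begin{theorem}\label{star}
A 3-connected binary matroid is a brittle star if and only if it has no minor isomorphic to $E_4$, $N_{10}$, $S_{10}$ or $S_{10}^*$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N$ be a 3-connected binary matroid that is not a brittle star. All but finitely many 3-connected binary $N$-free matroids are brittle stars if and only if $N\cong E_4$.
\end{theorem}

The closest earlier work is due to Kingan \cite{kingan}, building on Kingan and Lemos \cite{kl}; the names $E_4$, $R_{17}$ and $M_{12}$ come from these papers. Kingan showed that a 3-connected non-regular binary $E_4$-free matroid is a spike, is one of the matroids in (ii) or (iii), or has a 3-separation induced by that of a $P_9$- or $P_9^*$-minor. The last outcome is only a necessary condition: it does not say what lies on the two sides of the separation, or which 3-sums are $E_4$-free. Our main contribution is to replace it by the exact description (i).

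Section 2 finds the exceptional matroids. Its theorem is essentially Kingan's, but we give a new proof that needs no enumeration of extensions and coextensions. Section 3 proves Theorems \ref{main}, \ref{star} and \ref{sharp}. Section 4 lists the 3-connected binary prism-free matroids, a problem recorded as unsolved in \cite{dw}. We use Theorem \ref{ox} but not Theorem \ref{dw}. We do not treat the other 10-element matroids that contain $P_9$.

Our terminology follows \cite{oxley}, and all matroids are binary. A \emph{cycle} is a set with sum zero. A \emph{cocycle} is the set of elements on which some linear functional is non-zero. A \emph{quad} is a 4-element set that is both a cycle and a cocycle. We write $M+x$ for the extension of $M$ by a point $x$ of its span.

\section{Characterizing the exceptional $E_4$-free matroids}

This section proves the following.

\begin{theorem}\label{spor}
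Let $M$ be 3-connected and $E_4$-free.
\begin{enumerate}
\item[(i)] If $M$ has an $S_{10}$-minor but no $N_{10}$-minor, then $M$ is a restriction of $PG(3,2)$ or $AG(4,2)$.
\item[(ii)] If $M$ has an $N_{10}$-minor, then $M$ or $M^*$ is a restriction of $R_{17}$, or $M\cong M_{12}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Splitter Theorem \cite{seymour}]\label{split}
Let $N$ be a 3-connected minor of a 3-connected binary matroid $M$, where $|E(N)|\ge4$ and $N$ is not a wheel. Then there is a chain $M_0,\dots,M_n=M$ of 3-connected matroids with $M_0\cong N$, each a single-element extension or coextension of the one before.
\end{theorem}

For $\sigma\subseteq K$, let $K^\sigma$ be the coextension of $K$ obtained by taking a new vector $e$ as an element and adding $e$ to each point of $\sigma$. Elements keep their names. Write $\sigma\equiv\sigma'$ if $\sigma\triangle\sigma'$ is a cocycle of $K$. The cocycles of $K^\sigma$ are those of $K$ and the sets $\sigma'\cup e$ with $\sigma'\equiv\sigma$. The \emph{weight} of $\sigma$ is the least size of such a $\sigma'$. If $K$ is 3-connected with at least four elements, then its 3-connected coextensions are the $K^\sigma$ with $\sigma$ of weight at least two.

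\medskip\noindent\textbf{The matroids $P_9$ and $S_{10}$.}
The matroid $P_9$ consists of two points of a line $T$, a triad on $T$, and a further whole coset of $\spn T$. This coset is its only quad. The matroid $S_{10}$, which is $\widetilde{K_5}$ in \cite{dw}, is the complement in $PG(3,2)$ of a spanning 5-element set that contains a triangle. Using skew lines $\{p_0,p_1,p_2\}$ and $\{q_1,q_2,q_3\}$, we write
\[
S_{10}=\{p_0\}\cup\{p_i+q_j: 0\le i\le2,\ 1\le j\le3\}.
\]
Its non-empty cocycles have at least four elements. Those of size four are the sets $\{p_1+q_j,\,p_2+q_j,\,p_0+q_k,\,p_0+q_l\}$ with $\{j,k,l\}=\{1,2,3\}$, so $S_{10}$ has no quad. For $i\in\{1,2\}$, deleting $x=p_i+q_j$ gives a copy of $P_9$ with quad
\[
Q_x=\{p_0,\ p_0+q_j,\ p_{3-i}+q_k,\ p_{3-i}+q_l\}.
\]

\medskip\noindent\textbf{The matroids $N_{10}$ and $E_4$.}
Let $V$ be the space of even subsets of $\{1,2,3,a,b,c\}$, written as words. For a subset $U$, let $\delta(U)$ be the set of points of $V$ that meet $U$ oddly. These sets give all the cocycles. If $s\in V$ meets $U$ evenly, let $\tau(U,s)$ be the linear automorphism that adds $s$ to each point of $\delta(U)$ and fixes the other points. Put
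\[
\A=\delta(123)\cong AG(4,2),\qquad g=12ab,\qquad \omega=123abc,\qquad R_{17}=\A\cup g .
\]
The nine points $1a,1b,\dots,3c$ form $M(K_{3,3})$, and $N_{10}=M(K_{3,3})+g$. This matroid is $E_5$ in \cite{kingan}. The permutations $(12)$, $(ab)$ and $(1a)(2b)(3c)$ preserve it. Its non-empty cocycles with at most four elements come from vertices and edges of $K_{3,3}$. Those containing $g$ have four elements, and none is a quad.

The matroid $(N_{10}\del 1b)+12$ is $E_4$. Indeed, take $t=23$, the triad $\{g,2b,3b\}$ on the line through $t$ and $1a$, the triad $\{1c,2c,3c\}$ on the line through $t$ and $12$, and $T_3=\{t,2a,3a\}$. Standard representations of $N_{10}$ and $E_4$ are
\[
\begin{array}{c|ccccc}
 &1a&1b&2b&2a&g\\\hline
1c&1&1&0&0&1\\ 3a&1&0&0&1&1\\ 2c&0&0&1&1&1\\ 3b&0&1&1&0&1\\ 3c&1&1&1&1&0
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
 &2b&2a&g&12&1a\\\hline
1c&0&0&1&1&1\\ 3a&0&1&1&0&1\\ 2c&1&1&1&1&0\\ 3b&1&0&1&0&0\\ 3c&1&1&0&0&1
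\end{array}
\]
Both matrices are symmetric, so both matroids are self-dual. The duality of $N_{10}$ exchanges $g$ with $3c$ and $1b$ with $3a$. Since $N_{10}/3a\cong P_9$, we have $N_{10}\del 1b\cong P_9^*$. Also $E_4\del 2a$ is the prism.

The matroid $E_4$ has triangles $\{g,1a,2b\}$, $\{12,1a,2a\}$, $\{12,1c,2c\}$ and triads $\{g,2b,3b\}$, $\{3a,3b,3c\}$, $\{1c,2c,3c\}$. A set of at most four elements that meets all six evenly lies in the independent set $\{g,2b,1c,2c\}$. So $E_4$ has no quad. Finally, $E_4$ and the prism have rank five and two disjoint triangles, whereas every triangle of $R_{17}$ contains $g$. Hence $R_{17}$ has neither as a minor.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] If the quad of $P_9$ is not a cocycle of a simple extension $P_9+h$, then $P_9+h\cong S_{10}$.
\item[(ii)] If the quad of $P_9^*$ is not a cocycle of a simple extension $P_9^*+h$, then $P_9^*+h$ is isomorphic to $E_4$ or $N_{10}$.
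\item[(iii)] If $N_{10}+h$ is $E_4$-free, then $h\in R_{17}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points of $PG(3,2)-P_9$ are one point of $T$, the fourth point of the coset of the triad, and a whole coset. The point $h$ lies in this last coset. The five remaining points span and contain a triangle.

(ii) The quad of $N_{10}\del1b$ is $\{2a,2c,3a,3c\}$, and $h\in\delta(23b)$. The set $\delta(23b)$ consists of the quad and the cosets of $\spn{23,ac}$ containing $1b$, $12$ and $ab$. The maps $\tau(23b,s)$ with $s\in\spn{23,ac}$ preserve $N_{10}\del 1b$ and are transitive on each coset. The permutation $(1b)(2a)(3c)$ preserves $N_{10}\del1b$ and exchanges $12$ with $ab$. So we may take $h=1b$, which gives $N_{10}$, or $h=12$, which gives $E_4$.

(iii) Suppose $h\notin\A$. By the proof of (ii), each point of $\delta(23b)-\A$ gives an $E_4$-restriction. So $h$ meets $23b$ evenly, and by symmetry it meets $23a$ and $13b$ evenly. As it also meets $123$ evenly, $h=g$.
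\end{proof}

\begin{lemma}\label{affine}
Let $S_{10}\subseteq K\subseteq PG(3,2)$, and let $\sigma\subseteq K$ have weight at least two. If $K^\sigma$ has no $E_4$- or $N_{10}$-minor, then $\sigma\equiv K$; that is, $K^\sigma$ is affine.
\end{lemma}

\begin{proof}
First let $K=S_{10}$, and suppose that $\sigma$ meets some $Q_x$ oddly. By the dual of Lemma \ref{ext}(ii), $e$ is in series with some $q\in Q_x$ in $K^\sigma\del x$. Since $\sigma$ has weight at least two, $\sigma\equiv\{q,x\}$. By symmetry, $x=p_1+q_1$ and $q$ is $p_0$, $p_0+q_1$ or $p_2+q_2$. Put $x'=p_2+q_1$ in the first two cases and $x'=p_1+q_3$ in the third. Then $\{q,x\}$ meets $Q_{x'}$ oddly, so likewise $\sigma\equiv\{q',x'\}$ for some $q'\in Q_{x'}$. Hence $\{q,x,q',x'\}$ is a 4-element cocycle. But the only 4-element cocycle containing $x$ avoids $Q_x$, a contradiction.

So $\sigma$ meets all six sets $Q_x$ evenly. The only linear relation among them is that their sum is empty. They therefore span the 5-dimensional space of even cycles, and $\sigma\equiv\emptyset$ or $\sigma\equiv K$. The first is excluded by the weight.

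Now let $|K|\ge11$, use induction, and suppose $\sigma\not\equiv K$. Let $\overline K=PG(3,2)-K$. There are at least six points $y\in K$ for which $K-y$ contains a copy of $S_{10}$. If $\overline K$ is a basis, take the sums of two of its points. If $\overline K$ is a triangle and a point, take the points off its plane. If $|\overline K|\le3$, take any $y$ that does not complete $\overline K$ to a 4-circuit.

For each such $y$, induction shows that $\sigma$ is equivalent to $K-y$ or to a pair containing $y$. The first occurs for at most one $y$. So $\sigma$ is equivalent to at least three different pairs, and $K$ has at least three 4-element cocycles. But such a cocycle exists only if $\overline K$ is a basis, and it is then unique.
\end{proof}

The seven points of $\A-N_{10}$ have sum $\omega$. They contain exactly two 4-circuits, namely $\{\omega,1abc,2abc,3abc\}$ and $\{\omega,123a,123b,123c\}$. Up to the symmetries of $N_{10}$, each of these points is one of the three points $f$ in the table below. The second column gives an automorphism of $N_{10}+f$ that moves $f$ and fixes $g$. The last column lists the non-empty cocycles of $N_{10}+f$ that avoid $g$ and have at most four elements. It is read off from $\delta(3)$, $\delta(c)$, $\delta(3c)$, $\delta(1a)$, $\delta(1b)$, $\delta(2a)$ and $\delta(2b)$.

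\begin{center}\small
\begin{tabular}{|c|c|c|p{6.6cm}|}
\hline
$f$&automorphism&$X$&small cocycles avoiding $g$\\\hline
$1abc$&$\tau(23b,ac)$&$\{3a,3b,3c\}$&$X$, $\{1c,2c,3c,f\}$, $\{1c,3a,1b,2a\}$, $\{1c,3b,1a,2b\}$\\\hline
$3abc$&$\tau(3,ab)$&$\{3a,3b,3c,f\}$&$X$, $\{1c,2c,3c,f\}$, $\{1c,2c,3a,3b\}$\\\hline
$\omega$&$\tau(23b,23ac)$&$\{1c,2c,3a,3b\}$&$X$, and six sets each made of two points of $X$ and a pair outside $X$ with sum $g$\\\hline
\end{tabular}
\end{center}

\begin{lemma}\label{contract}
In each row of the table, $(N_{10}+f)/x\cong S_{10}$ for every $x\in X$.
\end{lemma}

\begin{proof}
The points $f$ and $x+g$ are distinct members of $\A-N_{10}$, and together they meet both 4-circuits. So the other five members form a basis of $V$. Their sum is $3c+f+x\neq x$, so $x$ is the sum of exactly three of them. Contracting $x$ maps $\A-x$ bijectively onto $PG(3,2)$, and $g$ takes the place of $x+g$. The missing points are the images of the basis. They span and contain a triangle.
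\end{proof}

\begin{lemma}\label{coext}
If $M=(N_{10}+f)^\sigma$ is 3-connected and $E_4$-free, then $M\cong M_{12}$.
\end{lemma}

\begin{proof}
By Lemma \ref{ext}(iii) we may assume that $f$ is in the table. By the dual of that lemma, in $M\del f$ either $e$ is a coloop, or $e$ is in series with $3c$, or $(N_{10}-3c)\cup e$ is a cycle. Hence:
\begin{equation}\label{R}
\text{if $\sigma$ meets the triangle $\{g,1a,2b\}$ oddly, then it meets $N_{10}-3c$ oddly.}
\end{equation}

Call $P\subseteq E(M)$ a \emph{block} if $|P|\le2$ and $E(M)-P$ is a cocycle. Then $\{e,g\}$ is a block. For $x\in X$, the matroid $M/x$ is a 3-connected coextension of $S_{10}$. By Lemmas \ref{affine} and \ref{ext}(iii) it is a restriction of $R_{17}$, so $x$ lies in a block. Two blocks differ by a cocycle, so distinct blocks are disjoint. Consequently $\sigma\equiv P\cup g$ for each block $P$ meeting $X$, and the union of two such blocks appears in the last column of the table.

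Suppose $f=1abc$. At least two blocks meet $X$, and their union must be $X$. So $\sigma\equiv\{g,x\}$ for some $x\in X$. The automorphism in the table exchanges $3a$ and $3c$, so we may assume $x\ne3c$. This contradicts (\ref{R}).

Suppose $f=3abc$. The only listed cocycle containing $3a$ and $3c$ is $X$, so two blocks partition $X$. By (\ref{R}), $3c$ is paired with neither $3a$ nor $3b$. Thus $\sigma\equiv\{g,3a,3b\}\equiv\{g,1c,2c\}$.

Suppose $f=\omega$. If the points of $X$ lay in four different blocks, their four partners would have all pairwise sums equal to $g$, which is impossible. So some block is a pair inside $X$. The automorphism in the table and $(ab)$ act transitively on the partitions of $X$ into pairs, and $X$ is a cocycle. So we may again assume $\sigma\equiv\{g,1c,2c\}$.

In the last two cases take $\sigma=\{g,1c,2c\}$ and $T=\{12,ab,g\}$. The points of $M$ are the coset $1a+\spn T$ and the pairs
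\[
\{1c+e,\,2c+e\},\quad \{3a,3b\},\quad \{3c,f\},\quad \{e,\,g+e\}.
\]
The sums of these pairs are $12$, $ab$, $3c+f$ and $g$, where $3c+f\in\{ab,g\}$. Their first members add up to $1a$. This is $M_{12}$.
\end{proof}

\begin{lemma}\label{m12}
The matroid $M_{12}$ is 3-connected, self-dual and $E_4$-free. No simple extension $M_{12}+h$ is $E_4$-free.
\end{lemma}

\begin{proof}
Let $P_i=\{w_i,w_i+t_i\}$. Some automorphism exchanges the two points of $P_i$. The last paragraph of the previous proof, for the two values of $f$, shows that each $M_{12}/w_i$ has the form $N_{10}+f\subseteq R_{17}$, with $w_i+t_i$ in the role of $g$.

The set $P_3\cup P_4$ is a quad and $E_4$ has none. So if $M_{12}$ has an $E_4$-minor, then so does $M_{12}/w_4$ or $M_{12}\del w_4$. The first is a restriction of $R_{17}$. Since $M_{12}-P_4$ is a cycle, the dual of the second has rank five and a cocycle missing only one element. So it too simplifies to a restriction of $R_{17}$. Thus $M_{12}$ is $E_4$-free.

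In $N_{10}$ the set $\{g,1c,2c\}\equiv\{g,3c\}$ has weight two. So $M_{12}$ is a simple extension of a 3-connected coextension of $N_{10}$. Hence it is 3-connected, and Lemma \ref{coext} applied to $M_{12}^*$ shows that it is self-dual.

Let $\phi_i$ be the functional that is $0$ on $P_i\cup T$ and $1$ on $M_{12}-P_i$. If $M_{12}+h$ is $E_4$-free, then Lemma \ref{ext}(iii), applied after contracting $w_i$, gives $\phi_i(h)=1$ or $h\in\spn{P_i}$ for each $i$. The four functionals are independent. So if $\phi_i(h)=1$ for all $i$, then $h\in w_0+\spn T$, and $h$ is not a new point. Therefore $h=t_i$ for some $i$. But then the condition fails for any $j$ with $t_j\neq t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spor}]
(i) Take a chain from $S_{10}$ to $M$ as in Theorem \ref{split}, and assume $r(M)\geq 5$. By Lemma \ref{affine}, the first coextension in the chain, by $e_0$ say, is affine. It contains the affine coextension of $S_{10}$, which is $AG(4,2)$ minus a basis. So we may assume that it lies in $\A$ and contains $M(K_{3,3})+\omega$.

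Up to automorphisms of $K_{3,3}$, a point outside $\A$ is $12ab$ or $12$. The map $\tau(23b,23ac)$ preserves $M(K_{3,3})+\omega$ and sends $12$ to $13ac$. So adding any point outside $\A$ creates an $N_{10}$-restriction. Hence every rank-5 member of the chain is affine.

Suppose such a member $K$ is followed by a coextension $M'=K^\sigma$. Then $K/e_0$ is simple, has rank four and contains $S_{10}$. By Lemma \ref{affine}, $M'/e_0$ is affine. So $E(M')-e_0$ and $E(M')-e$ are both cocycles, and $\{e_0,e\}$ is a series pair, a contradiction.

(ii) If $M$ has rank or corank five, use Lemma \ref{ext}(iii). Otherwise, let $M'$ be the first member of a chain from $N_{10}$ to $M$ with rank and corank both at least six. By duality we may assume $M'=K^\sigma$, where $N_{10}\subsetneq K\subseteq R_{17}$. Suppose $\sigma$ has weight at least two on $N+f$, for some copy $N$ of $N_{10}$ in $K$ and some $f\in K-N$. Then $M'$ has a spanning $M_{12}$-restriction by Lemma \ref{coext}, and Lemma \ref{m12} gives $M=M'\cong M_{12}$.

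So suppose there are no such $N$ and $f$. Then $\sigma$ has weight at most one on each copy $N$. If this weight were one, we could assume $\sigma\cap N=\{x\}$ and choose $f\in\sigma-N$; but $\{x,f\}$ has weight two on $N+f$. So $\sigma$ has weight zero on every copy. Assume $\sigma\cap N_{10}=\emptyset$ and choose $f\in\sigma$. The automorphism in the table gives a copy of $N_{10}$ in $N_{10}+f$ that contains $f$. On this copy $\sigma$ has weight one, a contradiction.
\end{proof}

\section{Characterizing 3-connected binary $E_4$-free matroids}

We need two known results, and the standard fact that the generalized parallel connection of two regular matroids across a triangle is regular \cite{oxley}. The first result is \cite[(2.9), (4.1), (4.3)]{seymour} when $|X|\ge4$. For smaller $X$, the matroid $X\cup T$ is $T$ or $M(K_4)$.

\begin{lemma}\label{side}
Let $(X,Y)$ be a partition of a 3-connected matroid $M$ with $|Y|\ge4$ and $\spn X\cap\spn Y=\spn T$ for a line $T$. Then $X\cup T$ is 3-connected. If $|X|\ge4$, it is isomorphic to a proper minor of $M$.
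\end{lemma}

The second is a case of Seymour's theorem \cite[(9.1)]{seymour}, isolated by Mayhew, Royle and Whittle; see \cite[Lemma 2.1]{kl}.

\begin{lemma}\label{induce}
Let $\mathcal M$ be a class of binary matroids closed under minors and isomorphism. Let $N\in\mathcal M$ be 3-connected, with at least eight elements and a quad $Q$. Suppose $Q$ is a quad of every 3-connected single-element extension and coextension of $N$ in $\mathcal M$. Then every member of $\mathcal M$ with $N$ as a minor has a 3-separation $(X,Y)$ with $Q\subseteq X$ and $E(N)-Q\subseteq Y$.
\end{lemma}

\begin{lemma}\label{restrict}
Every restriction of a brittle star is a brittle star, with a body that contains the surviving elements of the original body.
\end{lemma}

\begin{proof}
Consider an arm with base $T$, tip $t$ and legs $L_1,\dots,L_k$, of which exactly $L_1,\dots,L_j$ survive intact, where $j<k$. Choose $x_i\in L_i$, taking the surviving point if there is just one. Let $m=\max(j,1)$, and let $T'$ be the line through $t$ and $x_1+\dots+x_m$. Then $T\cup T'\cup\{x_{m+1},\dots,x_k\}$ is $M(K_4)$ or a series extension of it. Add this set to the body, which stays regular. If $j\ge2$, the intact legs form an arm with base $T'$. Otherwise all that survives of the arm now lies in the body.
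\end{proof}

To \emph{reduce} an arm with base $T$ and tip $t$ is to replace it either by $T$, or by a triad on $T$ together with $t$; here $t$ is added only if the arm has at least three legs. Both reductions give minors, by removing points from legs as in the next proof. A \emph{shadow} of a brittle star is obtained by reducing every arm. It is a restriction of the body with copies of $M(K_4)$ attached along triangles, so it is regular.

\begin{lemma}\label{shadow}
Let $M$ be any matroid with an attached arm. Let $N$ be a 3-connected minor of $M$ with at least four elements and no quad. Then $N$ is isomorphic to a minor of one of the two matroids obtained by reducing the arm.
\end{lemma}

\begin{proof}
The union of two legs is a quad of $M$, and it would be a quad of $N$ if it were contained in $E(N)$. So in forming $N$ we may first remove one point from each of all but one of the legs. If all these points are contracted, the rest of the arm becomes parallel to points of $T$. Otherwise, the partners of the deleted points are in series, and contracting all but one of them turns the last leg and the remaining partner into a triad on $T$. In this case the partners of the contracted points are parallel to $t$, and they exist only if there are at least three legs. As $N$ has no series or parallel pairs, the lemma follows.
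\end{proof}

The next lemma is the key step. It is a rooted-minor statement in the spirit of the lemmas on rooted $K_4'$-minors in \cite{dw}.

\begin{lemma}\label{rooted}
Let $T=\{t,u,v\}$ be a line, and let $Y$ be a set of points such that $Y\cup T$ is 3-connected of rank at least three. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is $C\subseteq Y$ with $\spn C\cap\spn T=0$ such that, after contracting $C$, the rank is three and the image of $Y$ contains a triad on $T$ and one of $u,v$.
\item[(b)] $Y\subseteq A\cup t$ for an arm $A$ with base $T$ and tip $t$ that spans $\spn{Y\cup T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=Y\cup T$, and use induction on $r(N)$. If $r(N)=3$, then $Y$ has at least three points off $T$, all in one coset. So (a) holds if $Y$ contains $u$ or $v$, and (b) holds otherwise. Let $r(N)\ge4$.

We first find $z\in Y-T$ with $si(N/z)$ 3-connected. Let $N^+$ be the generalized parallel connection across $T$ of $N$ and $F=PG(n-1,2)$, where $n$ is large. It is 3-connected. Let $z$ be the element of the last coextension in a chain from a copy of $F$ to $N^+$. Then $N^+/z$ has a 3-connected spanning restriction with an $F$-minor. So $si(N^+/z)$ is 3-connected and has at least $2^n-1$ points. If $z\in F$, it would have at most $2^{n-1}+|N|$ points. Hence $z\in Y-T$, and $si(N/z)$ is 3-connected by Lemma \ref{side}.

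Apply induction to the image of $Y$ in $N/z$. If (a) holds there, it holds for $Y$. So assume that the image lies in $A'\cup t$, for an arm $A'$ with $k=r(N)-2$ legs. The union of two legs is the complement of a hyperplane, so it contains at least three points of the image. Thus the image misses at most one point of $A'$. Let $L_i$ be the set of points of $Y$ mapped into the $i$th leg. Then
\[
Y\subseteq\{t,z,z+t\}\cup L_1\cup\dots\cup L_k .
\]
For any choice of $x_i\in L_i$, the sum $x_1+\dots+x_k$ is $u$, $v$, $u+z$ or $v+z$. If it is always $u+z$ or $v+z$, then distinct points of the same $L_i$ differ by $t$. In that case (b) holds, with $\{z,z+t\}$ as an extra leg.

So fix a choice with sum $u$ or $v$. The hyperplane $H=\spn{T,x_1,\dots,x_k}$ avoids $z$. As $N$ is 3-connected, there are two more points $y,y'$ of $Y$ outside $H$. Each is $z+t$ or has the form $x_i+z$ or $x_i+z+t$. We may assume $y\in L_j$ for some $j$.

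Suppose $y'\in L_i$ with $i\ne j$. By symmetry we may assume that both points of the $i$th leg are in the image. Then $L_i$ contains $x_i+t+z$ or $x_i+t$. In the first case, take $y'=x_i+t+z$. In the second case, if $y'=x_i+z$, replace $x_i$ by $x_i+t$; this does not change $H$. So we may assume $y'=x_i+z+t$.

Now contract $C=\{x_i:i\ne j\}$. Then $x_j$ becomes $u$ or $v$, and $y$ becomes $z+u$ or $z+v$. The point $y'$ becomes the other of these two if $y'\in L_j$, and becomes $z+t$ otherwise. So $z,y,y'$ give a triad on $T$, and (a) holds.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{star}]
The four matroids are 3-connected and non-regular, and none has a quad. Shadows are regular, so by Lemma \ref{shadow} none of the four is a minor of a brittle star.

Conversely, let $M$ be 3-connected with none of the four minors, and use induction on $|E(M)|$. The matroids in Theorem \ref{ox} are restrictions of spikes, so they are brittle stars by Lemma \ref{restrict}. We may therefore assume that $M$ has a $P_9$- or $P_9^*$-minor. By Lemma \ref{induce}, together with Lemma \ref{ext}(i), (ii) and their duals, $M$ has a 3-separation $(X,Y)$ with $|X|,|Y|\ge4$. (This step is also in \cite{kl}.) Let $T$ be the line $\spn X\cap\spn Y$. By Lemma \ref{side} and induction, $M_X=X\cup T$ and $M_Y=Y\cup T$ are brittle stars.

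Say that $T$ is \emph{central} in $M_X$ if $M_X$ can be presented as a brittle star whose body contains $T$, and similarly for $M_Y$. If $T$ is central in both, the union of the two bodies is regular, and $M$ is a brittle star. So assume that $T$ is not central in $M_X$. By Lemma \ref{restrict}, $M_X$ is not a restriction of $F_7$, so its rank is at least four.

Fix a presentation of $M_X$. Then $T$ meets an arm $A$. The union of two legs is a cocycle, so $T$ meets all legs of $A$ with the same parity. If the parity is even, $T$ consists of a leg and the tip. If it is odd, then $A$ has only two legs, because one point from each leg never gives sum zero. Such an arm is a coset, and any point of its base can serve as its tip. So in all cases we may assume that $T=\{t,u,v\}$, where $t$ is the tip of $A$ and $\{u,v\}$ is a leg.

Let $\{x,y\}$ be another leg of $A$, and put
\[
Q=\{u,v,x,y\},\qquad W=M_X-Q,\qquad T'=\{t,\,u+x,\,u+y\}.
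\]
Since $Q$ is a quad of $M_X$, we have $\spn W\cap\spn Q=\spn{T'}$. By Lemma \ref{side}, $W\cup T'$ is 3-connected, and its rank is at least three. Apply Lemma \ref{rooted} to $W$, $T'$ and $t$. If $W\subseteq A'\cup t$ as in (b), then $A'\cup\{x,y\}$ is an arm with base $T$ that contains $M_X-T$. By Lemma \ref{restrict}, $T$ would then be central. So (a) holds for $W$. The points used in (a) differ from $t$, so they lie in $X$.

Next apply Lemma \ref{rooted} to $Y^+=Y\cup(E(M)\cap T)$, $T$ and $t$. Suppose (a) holds, and carry out both contractions. The plane $\spn Q$ is unaffected, and its lines through $t$ are $T$, $T'$ and $\{t,x,y\}$. We obtain a triad on each of $T$ and $T'$, a point of each of $T-t$ and $T'-t$, and the points $x$ and $y$. This is an $E_4$-minor of $M$, a contradiction.

Hence $Y^+\subseteq A''\cup t$ for an arm $A''$ with base $T$ and tip $t$. In particular $u,v\notin E(M)$. Replacing the leg $\{u,v\}$ of $A$ by the legs of $A''$ gives a longer arm with the same base and tip as $A$. The resulting brittle star contains $M$, and Lemma \ref{restrict} completes the proof.
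\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed matroids are $E_4$-free by Theorem \ref{star}, Lemma \ref{m12}, the self-duality of $E_4$, and the fact that $PG(3,2)$ and $R_{17}$ are $E_4$-free. Conversely, if $M$ is $E_4$-free and not a brittle star, then by Theorem \ref{star} it has an $N_{10}$-, $S_{10}$- or $S_{10}^*$-minor. Apply Theorem \ref{spor} to $M$ or $M^*$.
\end{proof}

This also replaces the computer search in \cite{dw}. Each of $E_4$, $N_{10}$ and $S_{10}$ has a $P_9$-minor. So a 3-connected $P_9$-free matroid that is not a brittle star has an $S_{10}^*$-minor and no $N_{10}$-minor. By Theorem \ref{spor}(i) it is a minor of $AG(4,2)^*=Y_{16}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
One direction is Theorem \ref{main}. For the other, let $N\not\cong E_4$. By Theorem \ref{star}, $N$ has at least ten elements.

Suppose first that $N$ has no quad. Form $J_n$ from $E_4$ by replacing the triad on $T_2$ by an arm with $n\ge2$ legs, whose base is $T_2$ and whose tip is the retained point of $T_2$. Then $J_2$ is a simple extension of $E_4$, so it is 3-connected. Any two legs of $J_n$, with the seven points outside the arm, form a $J_2$-minor. One side of a 1- or 2-separation of $J_n$ would have, respectively, no element or at most one element in each of these minors, which is impossible. So $J_n$ is 3-connected. It has an $E_4$-minor, so it is not a brittle star. Reducing the arm gives $E_4$ or a 9-element matroid, so $J_n$ is $N$-free by Lemma \ref{shadow}.

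Now suppose that $N$ has a quad $Q$. We use the triangular M\"obius matroids $\Delta_r$, $r\geq4$, of \cite{mrw}. They are non-regular and internally 4-connected, so they are not brittle stars. Each has an element $x$ with $\Delta_r\del x$ cographic and $\Delta_r/x$ graphic. Suppose $N$ is a minor of $\Delta_r$. Then $x\in E(N)$, and both $N\del x$ and $N/x$ are regular. If $x\in Q$, then $N$ is a brittle star with body $si(N/x)$ and arm $Q$. So $x\notin Q$.

By Bixby's Lemma \cite{bixby}, one of $si(N/x)$ and $co(N\del x)$ is 3-connected; by duality assume the first. If $N$ had rank four, it would contain $S_{10}$, and $Q$ would be a quad of $S_{10}$. So $si(N/x)$ has rank at least four. As it has no series pair, $x\notin\spn Q$, and $Q$ is a quad of $si(N/x)$. Then $si(N/x)$ is $F_7^*$, or it has at least eight elements and hence an $F_7$-minor by Lemma \ref{side}. This contradicts regularity, so every $\Delta_r$ is $N$-free.
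\end{proof}

\section{Characterizing 3-connected binary prism-free matroids}

Mayhew and Royle \cite{mr} and Kingan and Lemos \cite{kl} found the internally 4-connected prism-free matroids and gave decomposition theorems for the 3-connected ones. Theorem \ref{main} leads to an exact list, and its dual lists the $M(K_5\del e)$-free matroids.

Call an element of the body of a brittle star $M$ \emph{heavy} if it lies in the bases of two arms, or lies in a base and belongs to $E(M)$, or is the tip of an arm with at least three legs.

\begin{theorem}\label{prism}
A 3-connected binary matroid $M$ with at least four elements is prism-free if and only if it is a restriction of $PG(3,2)$ or $R_{17}$, or it is a brittle star with body $M(G)$, where one of the following holds:
\begin{enumerate}
\item[(i)] $G=K_3$;
\item[(ii)] $G$ is a wheel, and every heavy edge is a spoke;
\item[(iii)] $G$ is obtained from $K_{3,n}$ by adding at most three edges in the class of size three, and every heavy edge is an added edge;
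\item[(iv)] $G=K_5$, and no edge is heavy.
\end{enumerate}
\end{theorem}

The graphs here, with their heavy edges doubled, are those in Lov\'asz's description \cite{lovasz} of multigraphs without two disjoint cycles. We use only the following extension of Dirac's theorem \cite{dirac}.

\begin{theorem}[Kingan \cite{kingan96}]\label{reg}
A 3-connected regular prism-free matroid with at least four elements is $R_{10}$, $M^*(K_{3,3})$ or $M(G)$. Here $G$ is a wheel, $K_5$, $K_5\del e$, or $K_{3,n}$ with $n\ge3$ and at most three edges added in the class of size three.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{prism}]
For a brittle star with body $M(G)$, let $G^+$ be $G$ with its heavy edges doubled. Every shadow is graphic, since a triad on a triangle is a new vertex joined to the three vertices of that triangle.

The matroids $PG(3,2)$ and $R_{17}$ are prism-free. In (i)--(iv), $G^+$ has no two vertex-disjoint cycles. The prism has no quad, so by Lemma \ref{shadow} a prism minor of $M$ would give two disjoint cycles in a shadow. Replace each 2-edge path through a new vertex by the edge of the base that joins its ends. Each cycle becomes a cycle of $G$ or a heavy edge traversed twice. This gives two disjoint cycles of $G^+$, a contradiction.

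Conversely, let $M$ be prism-free, and hence $E_4$-free. Since $S_{10}$ contains $M(K_5\del e)$, the matroid $M$ has no $S_{10}^*$-minor. By Lemma \ref{contract}, $M$ is then neither $M_{12}$ nor the dual of a restriction of $R_{17}$ that properly contains $N_{10}$. By Theorems \ref{star} and \ref{spor}, we may assume that $M$ is a brittle star.

The body $R$ is the shadow in which each arm is replaced by its base. So it is prism-free, and it is 3-connected by Lemma \ref{side}, applied to one arm at a time. If $R$ is a triangle, (i) holds. If $R=R_{10}$, there are no arms, and $M\cong M(K_{3,3})+\omega\subseteq R_{17}$. If $R=M^*(K_{3,3})$, there are again no arms, because replacing a triangle of $R$ by a triad gives the prism; so $M\subseteq PG(3,2)$. Thus $R=M(G)$ for a graph $G$ in Theorem \ref{reg}.

Suppose $G^+$ has disjoint cycles $C_1$ and $C_2$. If $C_i$ has length at least three, let $U_i$ be its vertex set. If $C_i$ is a doubled edge, choose an arm whose base contains that edge, taking one with at least three legs and that edge as tip if possible. In this case let $U_i$ be the vertex set of the base. A triangle has no two disjoint edges, so no base contains an edge of both cycles. Form the shadow in which the chosen arms become triads and all other arms become their bases. It contains every edge of $G$ outside the chosen bases, and also each heavy edge that underlies $C_1$ or $C_2$.

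By Menger's theorem, $G$ has three disjoint paths from $U_1$ to $U_2$, possibly trivial, each meeting $U_1$ and $U_2$ only at its ends. They use no edge of a chosen base. Replace each doubled edge $C_i$ by the triangle formed by that edge and the new vertex. Extend the path that ends at the third vertex of $U_i$ to the new vertex. The shadow now contains two disjoint cycles joined by three disjoint paths, and so has a prism minor, a contradiction.

Hence $G^+$ has no two disjoint cycles. If $G=K_4$, the heavy edges pairwise meet, so they lie in a star or a triangle, and (ii) or (iii) holds. For the other graphs, deleting the ends of a heavy edge must leave a forest. This permits only the edges named in (ii)--(iv), where $K_5\del e$ is the case $n=2$ of (iii).
\end{proof}

\end{document}
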